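\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{mtheorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\diam}{diam}

\title[Random iterations of monotone maps]
{Random iterations of monotone maps on $\mathbb{R}^{k}$: a short proof of stability and synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Matias and Silva: under a splitting condition, the reverse order compositions of i.i.d.\ continuous monotone maps of a closed set $S\subset\R^k$ converge almost surely to a random point, whose law is the unique stationary measure. The proof is a one-step inequality for a superadditive width of sets. Exponential synchronization and a functional central limit theorem follow from the same inequality. The original hypothesis that $S$ is connected is not needed.
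\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with Markov chains generated by composing maps at random. Given maps $f_\alpha\colon S\to S$, $\alpha\in E$, and independent and identically distributed (i.i.d.) random elements $X_0,X_1,\dots$ of $E$, the chain is
\begin{equation}\label{chain}
Z_n=f_{X_{n-1}}\circ\dots\circ f_{X_0}(Z_0),
\end{equation}
with $Z_0$ independent of $X=\{X_n\}$. We ask when $Z_n$ forgets its starting point, if the maps are monotone but need not contract distances.

On an interval, Dubins and Freedman \cite{DF} proved that the law of $Z_n$ converges to a unique stationary measure under a \emph{splitting condition}: the whole interval can be sent, with positive probability, to either side of some point. Bhattacharya and Lee \cite{BL} treated non-decreasing maps on subsets of $\R^k$. See also \cite{BM}, and Foss and Scheutzow \cite{FS} for a coupling approach on ordered Polish spaces.

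A finer question is whether orbits driven by the same maps approach each other almost surely. Exponential synchronization was obtained by Malicet \cite{Mal} for injective interval maps, and by D\'iaz and Matias \cite{DM} for Markovian products of finitely many maps of a connected compact subset of $\R^k$. Matias and Silva \cite{MS} considered arbitrary i.i.d.\ families of increasing and decreasing maps of a connected closed set $S\subset\R^k$, possibly unbounded. Their main theorem states that splitting makes the reverse order compositions
\[
G_n=f_{X_0}\circ\dots\circ f_{X_{n-1}}
\]
converge almost surely to a random constant. Under a boundedness assumption they also prove exponential synchronization and a functional central limit theorem (FCLT).

The proofs in \cite{DM,MS} fix a real number and estimate the probability that it belongs to a coordinate projection of $G_n(S)$. This is done by a substitution of words in \cite[Section 3]{DM}, and by an induction with regular conditional probabilities in \cite[Lemma 3.2]{MS}. In \cite{MS} the estimate is then integrated to bound the measure of the projection, and connectedness converts measure into diameter. A separate argument, which uses three ordered images and the ergodic theorem, shows that $G_n(S)$ is eventually bounded \cite[Lemma 3.3]{MS}.

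We replace all these steps by Lemma \ref{key}. We assign to each set a \emph{width}, in such a way that the widths of two ordered subsets of a set add up to at most the width of that set. Splitting provides such pairs of subsets inside $G_n(S)$, so the expected width decreases geometrically. The width is measured in a bounded scale with jumps at $\pm\infty$. As a result, the same inequality shows both that $G_n(S)$ becomes bounded and that it shrinks to a point. Only the endpoints of the projections matter, so $S$ may be disconnected.

The plan of shrinking $G_n(S)$ comes from \cite{DM,MS}, and Lemma \ref{key} takes the place of \cite[Theorem 3.1]{MS}. It can also be viewed as an analogue, for random sets, of the classical one-step contraction of the Kolmogorov distance between laws \cite{DF,BM}. Our contribution is the width and the direct proof of its contraction. The remaining deductions are known, and we include them for completeness: the principle of Letac \cite{Letac}, the time reversal and summation used in \cite{MS}, and the martingale method of Gordin and Lif\v{s}ic \cite{GL}.

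\subsection*{Organization of the paper}
Section \ref{statements} contains the definitions and statements. The main result, Theorem \ref{pullback}, is proved in Section \ref{p1}. Sections \ref{p2} and \ref{p3} deal with synchronization and the FCLT.

\section{Statements of results}\label{statements}

\subsection{General setting}
Let $S$ be a non-empty subset of $\R^k$, with the distance $d(x,y)=\sum_s|x_s-y_s|$ and its Borel $\sigma$-algebra. The i.i.d.\ sequence $X$ is defined on $(\Omega,\mathcal F,\PP)$, and each $X_n$ has law $\nu$ on a measurable space $E$. Given a measurable map $f\colon E\times S\to S$, we put $f_\alpha=f(\alpha,\cdot)$ and call $(f,X)$ an \emph{i.i.d.\ random iteration}. For a word $\gamma=(\gamma_0,\dots,\gamma_{n-1})\in E^n$ and for $\omega\in\Omega$ we write
\[
f_\gamma=f_{\gamma_0}\circ\dots\circ f_{\gamma_{n-1}},
\qquad
f^n_\omega=f_{X_{n-1}(\omega)}\circ\dots\circ f_{X_0(\omega)}.
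\]
Empty compositions are the identity. Reversal of words preserves $\nu^n$, so for each fixed $n$ the random maps $f^n_\omega$ and $G_n$ have the same law.

Fix $J\subset\{1,\dots,k\}$. The relation $x<_Jy$ means that $x_s<y_s$ for all $s\in J$ and $x_s>y_s$ for all $s\notin J$. For sets, $K<_JL$ means that $x<_Jy$ whenever $x\in K$ and $y\in L$. A map $g\colon S\to S$ is \emph{$J$-monotone} if either $g(x)<_Jg(y)$ for all $x<_Jy$, or $g(y)<_Jg(x)$ for all $x<_Jy$. This class of maps is closed under composition.

\begin{definition}[\cite{MS}]\label{split}
The iteration $(f,X)$ satisfies the \emph{$J$-splitting condition} if, for some $m\ge1$ and some measurable $A,B\subset E^m$,
\[
\rho:=\min\{\nu^m(A),\nu^m(B)\}>0
\]
and $f_\alpha(S)<_Jf_\beta(S)$ for all $\alpha\in A$ and $\beta\in B$.
\end{definition}

Since $x<_Jx$ never holds, $A$ and $B$ are disjoint. In particular $\rho\le1/2$.

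\subsection{Stationary measures}
The \emph{Markov operator} $T$ sends a probability measure $\varsigma$ on $S$ to the law of $Z_1$ when $Z_0$ has law $\varsigma$. Its fixed points are the \emph{stationary measures}. The following is \cite[Theorem 1]{MS}, without the hypothesis that $S$ is connected.

\begin{mtheorem}\label{pullback}
Suppose that $S\subset\R^k$ is closed, that the maps $f_\alpha$ are continuous and $J$-monotone, and that the $J$-splitting condition holds.
\begin{enumerate}
\item[(i)] There is a measurable $\pi\colon\Omega\to S$ such that, almost surely,
\[
f_{X_0}\circ\dots\circ f_{X_{n}}(x)\longrightarrow\pi
\quad\text{uniformly in }x\in S.
\]
\item[(ii)] The law $\mu$ of $\pi$ is the only stationary measure, and $T^n\varsigma\to\mu$ weakly for every probability measure $\varsigma$ on $S$.
\end{enumerate}
\end{mtheorem}

\subsubsection{Pullback attractor}
By the \emph{two-sided model} we mean $\Omega=E^{\mathbb Z}$, $\PP=\nu^{\mathbb Z}$ and $X_n(\omega)=\omega_n$, with the left shift $\theta$. In this model Theorem \ref{pullback} produces a one-point pullback attractor, in the terminology of \cite{CF}.

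\begin{corollary}\label{cor1}
Under the hypotheses of Theorem \ref{pullback}, the two-sided model carries a random point $\pi^-\in S$ with law $\mu$, depending only on $(\omega_i)_{i<0}$, such that almost surely
\[
f_{\omega_0}(\pi^-(\omega))=\pi^-(\theta\omega)
\quad\text{and}\quad
\sup_{x\in S}d\bigl(f^n_{\theta^{-n}\omega}(x),\pi^-(\omega)\bigr)\to0 .
\]
\end{corollary}

\subsection{Synchronization}
For forward orbits we use the boundedness assumption of \cite{MS}.

\begin{assumption}\label{bdd}
For some $m_0\ge1$ and $R>0$, almost surely $f^{m_0}_\omega(S)\subset[-R,R]^k$.
\end{assumption}

Under this assumption we put
\[
q=(1-\rho)^{1/m},\qquad C=8k(1+R)^2 .
\]
The next result contains \cite[Theorem 2]{MS}. Here $S$ need not be closed or connected.

\begin{mtheorem}\label{sync}
Suppose that the maps $f_\alpha$ are continuous and $J$-monotone, and that the $J$-splitting condition and Assumption \ref{bdd} hold. Then for each $r\in(q,1)$ there is an integrable $c\colon\Omega\to[0,\infty)$ such that, almost surely,
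\[
\diam f^n_\omega(S)\le c(\omega)\,r^n\quad\text{for all }n\ge m_0 .
\]
\end{mtheorem}

\subsubsection{Convergence in the Wasserstein distance}
For probability measures with bounded supports, let $W_1(\mu_1,\mu_2)$ be the supremum of $|\int\phi\,d\mu_1-\int\phi\,d\mu_2|$ over $1$-Lipschitz functions $\phi$.

\begin{corollary}\label{cor2}
Under the hypotheses of Theorem \ref{pullback} and Assumption \ref{bdd}, for every probability measure $\varsigma$ on $S$ and every $n\ge m_0$, the measures $\mu$ and $T^n\varsigma$ are carried by $[-R,R]^k$, and $W_1(T^n\varsigma,\mu)\le Cq^n$.
\end{corollary}

\subsubsection{Forward random attractor}
The point $\pi^-$ also attracts in forward time.

\begin{corollary}\label{cor3}
In the setting of Corollary \ref{cor1}, if Assumption \ref{bdd} holds, then almost surely $\sup_{x\in S}d(f^n_\omega(x),\pi^-(\theta^n\omega))\to0$.
\end{corollary}

\subsection{Functional central limit theorem}
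Let $P\phi(x)=\int\phi(f_\alpha(x))\,d\nu(\alpha)$ be the transfer operator. We denote by $D[0,\infty)$ the Skorohod space and by $\mathcal W$ a standard Brownian motion.

\begin{mtheorem}\label{fclt}
Under the hypotheses of Theorem \ref{pullback} and Assumption \ref{bdd}, let $\phi\colon S\to\R$ be Lipschitz with $\int\phi\,d\mu=0$.
\begin{enumerate}
\item[(i)] The Poisson equation $(I-P)\psi=\phi$ in $L^2(\mu)$ has a bounded solution $\psi$.
\item[(ii)] Define $\sigma\ge0$ by $\sigma^2=\int\psi^2\,d\mu-\int(P\psi)^2\,d\mu$. For every law of $Z_0$,
\[
\Bigl(\frac1{\sqrt n}\sum_{j=0}^{\lfloor nt\rfloor}\phi(Z_j)\Bigr)_{t\ge0}
\longrightarrow\sigma\mathcal W
\quad\text{in distribution in }D[0,\infty).
\]
\end{enumerate}
\end{mtheorem}

\begin{remark}
This is \cite[Theorem 3]{MS} with its normalization corrected. The arXiv version of that theorem divides by $\int(\psi-P\psi)^2d\mu$ and asserts convergence to $\mathcal W$ for every non-constant $\phi$. The constant has to be the $\sigma$ above, and it can vanish. For example, let $S=[0,1]$ and $f_i(x)=(x+2i)/3$, $i=0,1$, with equal probabilities, so that $\mu$ is the Cantor measure. Let $\phi$ equal $-2x$ on $[0,\frac13]$ and $2-2x$ on $[\frac23,1]$, and be affine in between. Then $\phi(Z_j)=Z_j-Z_{j-1}$ for $j\ge1$. Thus $\phi$ is Lipschitz, centered and not $\mu$-a.e.\ constant, but its partial sums are bounded.
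\end{remark}

\section{Proof of Theorem \ref{pullback}}\label{p1}

We first define the width. Consider the increasing function on $[-\infty,\infty]$ given by
\[
h(t)=\frac{t}{1+|t|}\quad(t\in\R),\qquad h(\pm\infty)=\pm2 .
\]
Note the jumps at $\pm\infty$. The \emph{width} of a non-empty set $K\subset\R^k$ is
\[
w(K)=\sum_{s=1}^k\Bigl[h\bigl(\sup_{x\in K}x_s\bigr)-h\bigl(\inf_{x\in K}x_s\bigr)\Bigr]\in[0,4k].
\]
It is monotone under inclusion and has the following three properties.
\begin{enumerate}
\item[(a)] \emph{If $K,L\subset M$ and $K<_JL$, then $w(K)+w(L)\le w(M)$.} Indeed, in each coordinate, $K$ and $L$ span two subintervals of the interval spanned by $M$, and one of them ends no later than the other begins.
\item[(b)] \emph{If $w(K)<1$, then $K$ is bounded.} Indeed, an infinite supremum or infimum contributes a jump of $h$, of size $1$.
\item[(c)] \emph{If $K\subset[-\ell,\ell]^k$, then $\diam K\le(1+\ell)^2w(K)$.} Indeed, $h'\ge(1+\ell)^{-2}$ on $[-\ell,\ell]$.
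\end{enumerate}
For continuous maps, the width and the diameter of $f_\gamma(S)$ are measurable in $\gamma$, because the suprema and infima can be taken over a countable dense subset of $S$.

\begin{lemma}\label{key}
If the maps $f_\alpha$ are continuous and $J$-monotone and the $J$-splitting condition holds, then
\[
\EE\,w(G_n(S))\le4k\,(1-\rho)^{\lfloor n/m\rfloor}\quad\text{for all }n\ge0 .
\]
\end{lemma}

\begin{proof}
Fix a continuous $J$-monotone map $g\colon S\to S$. Put $w_0=w(g(S))$ and
\[
u(\gamma)=w\bigl(g(f_\gamma(S))\bigr)\le w_0,\qquad\gamma\in E^m .
\]
For $\alpha\in A$ and $\beta\in B$, the subsets $g(f_\alpha(S))$ and $g(f_\beta(S))$ of $g(S)$ are ordered by $<_J$, one way or the other. By (a), $u(\alpha)+u(\beta)\le w_0$. Hence $\sup_Au+\sup_Bu\le w_0$ and, since $A$ and $B$ are disjoint,
\[
\int(w_0-u)\,d\nu^m\ \ge\ \rho\,(w_0-\sup_Au)+\rho\,(w_0-\sup_Bu)\ \ge\ \rho\,w_0 .
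\]
Apply this with $g=G_n$, which is independent of the word $(X_n,\dots,X_{n+m-1})$. We get
\[
\EE\,w(G_{n+m}(S))\le(1-\rho)\,\EE\,w(G_n(S)),
\]
and the lemma follows because $w\le4k$.
\end{proof}

\subsection{Proof of Theorem \ref{pullback}}
The sets $G_n(S)$ are nested, so their widths decrease. By Lemma \ref{key}, the limit is $0$ almost surely. On this event, (b) shows that some $G_n(S)$ lies in a cube. All the later ones lie in the same cube, so $\diam G_n(S)\to0$ by (c). Since $S$ is closed, the closures of the sets $G_n(S)$ intersect in a single point $\pi\in S$, and
\begin{equation}\label{close}
d(G_n(x),\pi)\le\diam G_n(S)\quad\text{for all }x\in S\text{ and }n\ge0 .
\end{equation}
On the complementary null event, let $\pi$ be a fixed point $x_0$ of the set $S$. Then $\pi$ is measurable, being elsewhere the limit of $G_n(x_0)$. This proves (i).

Item (ii) follows by Letac's argument \cite{Letac}. Let $\pi'$ be the point constructed in the same way from $X_1,X_2,\dots$. It has law $\mu$ and is independent of $X_0$. By continuity, $\pi=f_{X_0}(\pi')$ almost surely, so $T\mu=\mu$. For bounded continuous $\phi$, dominated convergence gives
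\[
\int\phi\,dT^n\varsigma=\int\EE\,\phi(G_n(x))\,d\varsigma(x)\longrightarrow\EE\,\phi(\pi)=\int\phi\,d\mu .
\]
Thus $T^n\varsigma\to\mu$. In particular, $T\varsigma=\varsigma$ implies $\varsigma=\mu$. \qed

\subsection{Proof of Corollary \ref{cor1}}
We have $f^n_{\theta^{-n}\omega}=f_{\omega_{-1}}\circ\dots\circ f_{\omega_{-n}}$. Let $\pi^-$ be the limit given by Theorem \ref{pullback} for the sequence $\omega_{-1},\omega_{-2},\dots$. The identity $f_{\omega_0}(\pi^-(\omega))=\pi^-(\theta\omega)$ follows from the continuity of $f_{\omega_0}$. \qed

\section{Proof of Theorem \ref{sync}}\label{p2}

By Assumption \ref{bdd} and reversal of words, almost surely
\begin{equation}\label{cube}
G_n(S)\subset G_{m_0}(S)\subset[-R,R]^k\quad\text{for all }n\ge m_0 .
\end{equation}
Since $\rho\le1/2$, we have $(1-\rho)^{\lfloor n/m\rfloor}\le2q^n$. So property (c) and Lemma \ref{key} give
\begin{equation}\label{mean}
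\EE\diam f^n_\omega(S)=\EE\diam G_n(S)\le Cq^n\quad\text{for all }n\ge m_0 .
\end{equation}
For $r\in(q,1)$, the sum
\[
c(\omega)=\sum_{n\ge m_0}r^{-n}\diam f^n_\omega(S)
\]
is therefore integrable, and it dominates each of its terms. We redefine it as $0$ on the null set where it is infinite. \qed

\subsection{Proof of Corollary \ref{cor2}}
The claim on supports follows from \eqref{cube}. If $\phi$ is $L$-Lipschitz, then \eqref{close} and \eqref{mean} give, for all $x\in S$ and $n\ge m_0$,
\begin{equation}\label{lip}
\Bigl|\EE\,\phi(f^n_\omega(x))-\int\phi\,d\mu\Bigr|
=\bigl|\EE\,[\phi(G_n(x))-\phi(\pi)]\bigr|\le LCq^n .
\end{equation}
Take $L=1$ and integrate in $x$ with respect to $\varsigma$. \qed

\subsection{Proof of Corollary \ref{cor3}}
By Corollary \ref{cor1}, almost surely the point $\pi^-(\theta^n\omega)=f^n_\omega(\pi^-(\omega))$ lies in $f^n_\omega(S)$ for every $n$. The diameter of this set tends to $0$ by Theorem \ref{sync}. \qed

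\section{The Poisson equation. Proof of Theorem \ref{fclt}}\label{p3}

We first prove (i), and (ii) for the stationary chain. These statements depend only on the values of $\phi$ on the bounded support of $\mu$. After truncating $\phi$ at a large level, we may thus assume that it is bounded and Lipschitz. By \eqref{lip}, $\sup_S|P^n\phi|\le LCq^n$ for $n\ge m_0$, where $L$ is the Lipschitz constant of $\phi$. Hence $\psi=\sum_{n\ge0}P^n\phi$ converges uniformly to a bounded function, and $\psi-P\psi=\phi$. This proves (i).

For (ii) we use the decomposition of \cite{GL} and the FCLT for martingales \cite[Theorem 18.3]{Bil}. The latter states that if $(D_j)_{j\in\mathbb Z}$ is a stationary ergodic sequence of martingale differences with $\EE D_1^2=\sigma^2\in(0,\infty)$, then $n^{-1/2}\sum_{j=1}^{\lfloor nt\rfloor}D_j$ converges in distribution to $\sigma\mathcal W$ in $D[0,\infty)$. The conclusion holds trivially when $\sigma=0$.

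By Corollary \ref{cor1}, we can realize the stationary chain in the two-sided model as $Z_j=\pi^-\circ\theta^j$. Put
\[
D_j=\psi(Z_j)-P\psi(Z_{j-1}).
\]
This sequence is stationary and ergodic, because the Bernoulli shift $\theta$ is ergodic. Since $Z_j=f_{\omega_{j-1}}(Z_{j-1})$, it is a sequence of martingale differences for the $\sigma$-algebras generated by $(\omega_i)_{i<j}$, and $\EE D_j^2=\int\psi^2\,d\mu-\int(P\psi)^2\,d\mu=\sigma^2$. The Poisson equation gives
\[
\sum_{j=0}^N\phi(Z_j)=\sum_{j=1}^ND_j+\psi(Z_0)-P\psi(Z_N).
\]
The last two terms are bounded uniformly in $N$, so (ii) holds for the stationary chain.

Finally, return to the original $\phi$. Let $Z'_0$ have any law and be independent of $\omega$, and put $Z'_j=f^j_\omega(Z'_0)$. Both $Z_j$ and $Z'_j$ lie in $f^j_\omega(S)$, so Theorem \ref{sync} gives $\sum_{j\ge0}|\phi(Z'_j)-\phi(Z_j)|<\infty$ almost surely. The difference of the two rescaled processes therefore tends to $0$ uniformly in $t$, almost surely, and they have the same limit in distribution. \qed

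\end{document}
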